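# Exact theory of quantum optical lattices in a dark cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Bose–Hubbard model with a repulsive cavity-mediated density interaction reduces exactly, in the thermodynamic limit, to a short-range lattice model and one quantum rotor. The reduction holds for every periodic coupling pattern of zero mean, in any dimension and at any temperature. The cavity leaves the free energy per site unchanged while its coupling grows more slowly than the number of sites. At linear growth, we prove that quantum light–matter correlations alone create a Mott insulator without number fluctuations, a spontaneously dimerized chain, and a supersolid. No classical field builds up in these phases.

---

Atoms that scatter pump light into a cavity move in a potential that responds to their own state [1]. When the induced interaction is attractive, the cavity fills with coherent light. The resulting density waves and supersolids have been observed [2,3] and mapped numerically [4], and coupling the light to tunneling adds bond orders [5,6]. Caballero-Benitez and Mekhov [5] proposed that phases can also arise for a repulsive interaction, where the cavity stays dark and only quantum fluctuations act. By decoupling lattice sites, they predicted a shifted Mott transition and a fluctuation-driven supersolid. Exact and numerical results point the other way. A collective term with coupling inversely proportional to the volume acts only through its mean value [7,8], and Monte Carlo studies find that the effect of a non-superradiant mode fades with system size [9,10]. Seshadri and Zhang [11] recently bounded the energy shift from one such mode by a constant, assuming a regular response and couplings that do not grow with size. They list superextensive coupling as a possible exception. We know of no exact treatment of that regime.

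We give one here, for the density-coupled model of Ref. [5]. We derive an exact variational formula for the free energy, with no restriction on the on-site interaction and no cutoff on occupations. It extends the negative results to all couplings that grow sublinearly with the volume, and it describes what happens at linear growth. We then use it to prove that insulators, dimers and supersolids do arise from a dark single-mode cavity in the thermodynamic limit. All proofs are in the Supplemental Material.

We consider $N$ bosons on a periodic $d$-dimensional cubic lattice with $N_s=L^d$ sites. After elimination of the cavity field, the Hamiltonian is [5]

$$
\mathcal H=\hat V-t\sum_{\langle i,j\rangle}(\hat b_i^\dagger\hat b_j+h.c.)+g\,\hat F^\dagger\hat F,\qquad \hat F=\sum_jJ_j\hat n_j,\tag{1}
$$

where $\hat V=\frac U2\sum_j\hat n_j(\hat n_j-1)$, $t>0$, $g\ge0$ and $0\le U\le\infty$. The cavity amplitude is proportional to $\hat F$. The complex coefficients $J_j$ have zero mean and period $R$ along each axis, and $R$ divides $L$. We let $L\to\infty$ with $N/N_s\to\rho>0$. For hard-core atoms ($U=\infty$) we require $\rho<1$.

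A hop from $j$ to $i$ changes $\hat F$ by the *step* $q=J_i-J_j$. Let $\hat K_q$ be the sum of all nearest-neighbor hops $\hat b_i^\dagger\hat b_j$ with step $q$, and let $G\subset\mathbb C$ be the additive group generated by the steps. The eigenvalues of $\hat F$ lie in the coset $\mathcal G=NJ_0+G$. Only finitely many cosets occur, and we keep $\mathcal G$ fixed as $L$ grows. A normalized function $\chi$ on $\mathcal G$, the *rotor* state, defines overlaps $m_q$ and a short-range Hamiltonian:

$$
m_q=\sum_{z\in\mathcal G}\overline{\chi(z+q)}\,\chi(z),\qquad \mathcal H[m]=\hat V-t\sum_qm_q\hat K_q.\tag{2}
$$

Let $f_0[m]$ be the free energy per site of $\mathcal H[m]$ at density $\rho$ and temperature $T\ge0$, under the constraint $\langle\hat F\rangle=0$. Our main result is that, whenever $g/N_s\to\gamma\in[0,\infty)$, the free energy per site of (1) converges to

$$
\boxed{\,f(\gamma)=\inf_\chi\Big\{\gamma\sum_{z\in\mathcal G}|z|^2|\chi(z)|^2+f_0[m]\Big\}\,}\tag{3}
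$$

with the infimum over finitely supported $\chi$.

The formula has a simple reading. The variable $\hat F$ behaves like the charge of a Josephson junction [12], with charging energy $g$ and Josephson energy of order $tN_s$. The two compete when $g\sim tN_s$. The conjugate phase then fluctuates by an amount of order one, so quickly that each atom sees only the averages $m_q$. Equation (3) resembles the slave-rotor approximation [13], but here one rotor serves the whole lattice and the result is exact. The factorization behind it is related to de Finetti theorems for a system coupled to many copies of another [14].

At $\gamma=0$, Eq. (3) equals the free energy of the bare Bose–Hubbard model. Thus no thermodynamic phase boundary moves if $g=o(N_s)$, even when $g$ diverges. In particular, the renormalization $U\to U+2g|J|^2$ obtained by site decoupling [5] does not describe the bulk.

For $\gamma>0$, the mean of $\hat F^\dagger\hat F$ stays bounded as $L\to\infty$. In each example below, a lattice translation only multiplies $\hat F$ by a phase. The Hamiltonian is therefore translation invariant, $\langle\hat F\rangle=0$, and any spatial order is spontaneous.

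We start with scattering into the diffraction minimum, $J_j=(-1)^{j_1+\dots+j_d}$. Take $T=0$, $0<U<\infty$, and $N=nN_s$ with $n$ an integer. There is a sharp threshold $\gamma_c$, with

$$
\gamma_0\le\gamma_c\le32d^2\gamma_0,\qquad \gamma_0=\frac{d\,n(n+1)\,t^2}{U},\qquad \frac{\gamma_c}{\gamma_0}=1+O(t^2/U^2).\tag{4}
$$

For $\gamma<\gamma_c$, the on-site number variance and the nearest-neighbor coherence stay positive as $L\to\infty$. For $\gamma>\gamma_c$, both tend to zero. The atoms then form an ideal Mott insulator at finite tunneling, however weak the on-site repulsion is. For $d=3$, $n=1$ and $U<3t$, we prove that the transition is of first order: $\langle\hat F^\dagger\hat F\rangle$ jumps at $\gamma_c$.

The bulk also depends on the parity of $N$. If $N$ is odd, $\hat F$ cannot vanish, and hops between $F=1$ and $F=-1$ cost no cavity energy. As $\gamma\to\infty$, $f(\gamma)-\gamma$ then tends to the bare ground-state energy per site at tunneling $t/2$. At strong coupling, one atom added to the ideal insulator thus restores half of the tunneling amplitude throughout the lattice.

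Traveling waves with $R>2$ produce several different steps, which compete. For large $\gamma$ and $0\in\mathcal G$, second-order perturbation theory suggests the energy $-(t^2/g)\sum_{q\ne0}|\langle\hat K_q\rangle|^2/|q|^2$. This describes correlated tunneling of distant atoms, as found under strong measurement [15]. It rewards concentrating the tunneling on a few steps, which breaks translation symmetry. We use this picture only as a guide.

Consider the half-filled chain with $J_j=e^{i\pi j/2}$. Even and odd bonds now drive two independent rotors. We prove long-range order of the bond coherences,

$$
\liminf_{L\to\infty}\frac{\langle\hat O^2\rangle}{N_s^2}>0,\qquad \hat O=\sum_j(-1)^j(\hat b_j^\dagger\hat b_{j+1}+h.c.),\tag{5}
$$

in two cases. For hard-core atoms it holds at **every** $\gamma>0$, through a Peierls instability [16] in which the overlaps $m_q$ play the role of the lattice distortion. For $0<U<\infty$ it holds whenever $\gamma\ge\max(2t,\,13t^2/U)$. In both cases the order is present at $T=0$ and at all sufficiently low temperatures. Unlike the dimers of Refs. [5,6], these arise without any coupling of light to the bonds.

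Longer periods give a supersolid. Take $J_j=e^{2\pi ij_1/R}$ with $R\ge10$ even, $N$ a multiple of $R$, and any $d$ and $\rho$. At $U=T=0$, and for $\gamma/(t\rho)$ above a constant depending only on $R$,

$$
\frac{N_0}{N}\ge\frac1R,\qquad \liminf_{L\to\infty}\frac1{N_s^2}\sum_{k=2}^{R-2}\Big\langle\Big|\sum_je^{2\pi ikj_1/R}\hat n_j\Big|^2\Big\rangle>0,\tag{6}
$$

where $N_0$ is the zero-momentum occupation. A condensate thus coexists with a density wave, at harmonics to which the cavity does not couple. The density order persists for small $U>0$ and $T>0$. We prove condensation only at $U=T=0$.

The required coupling is demanding, and it favors small, deep lattices. By Eq. (4), the insulator needs $g$ of order $N_st^2/U$. Our results concern the effective Hamiltonian (1), whose derivation requires a cavity detuning large compared with $g$ and the cavity linewidth. We do not treat photon loss, finite-size corrections, or direct coupling to bonds. The thresholds given for soft-core dimers and for the supersolid are sufficient conditions and have not been optimized.

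In conclusion, a dark cavity mode changes the bulk phases of lattice bosons once its coupling is proportional to the number of sites, and not before. At that scale it acts as a single quantum rotor that rescales the tunneling on each class of bonds. This mechanism produces insulating, dimerized and supersolid phases with no classical light.

## Supplemental Material

**Variational functional.** We write $C$ for constants independent of $L$, $S$ for the von Neumann entropy, and $f_L$ for the free energy per site of (1). A *sublattice* is a class of sites modulo $R$. We use $|\langle\hat b_i^\dagger\hat b_j\rangle|\le\langle\hat n_i+\hat n_j\rangle/2$, and the fact that the entropy per site at mean density $\rho$ is at most $s_\rho=(1+\rho)\ln(1+\rho)-\rho\ln\rho$. The entropy inequalities used below are standard [17].

Let $B$ be a cube with open boundaries whose side is a multiple of $R$. A state $\sigma$ on $B$ is *admissible* if it commutes with the atom number, has bounded atom number, has mean density $\rho$, and satisfies $\langle\hat F\rangle_\sigma=0$. On $\ell^2(\mathcal G)$ define the shifts $\hat A_q|z\rangle=|z+q\rangle$. For a possibly mixed rotor state $\eta$, put $m_q=\langle\hat A_q\rangle_\eta$ and

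$$
\mathcal F(\sigma,\eta)=\gamma\langle|z|^2\rangle_\eta+\frac{\langle\mathcal H[m]\rangle_\sigma-TS(\sigma)}{|B|}.\tag{S1}
$$

By definition, $f_0[m]$ is the infimum of the second term over all $B$ and admissible $\sigma$. Since $\mathcal F$ is affine in $\eta$, its infimum equals $f(\gamma)$, whether $\eta$ ranges over finitely supported pure states or all states with finite $\langle|z|^2\rangle$.

**Opening the torus.** Take $N$-atom states on the torus with $\langle\hat V\rangle\le CN_s$ and $\langle\hat F\rangle=o(N_s)$. They can be turned into admissible states on the open cube, changing $\langle\hat V\rangle$, $\langle\hat K_q\rangle$ and the sublattice populations by $o(N_s)$, and lowering $S$ by at most $o(N_s)$.

First average over translations by multiples of $R$. This does not lower $S$, and it makes every mean occupation bounded. The bonds that wrap around the torus then contribute $O(N_s/L)$ and can be dropped. Next mix in, with weight $o(1)$, a number-diagonal state of bounded occupations whose sublattice densities are close to $\rho$. Because $J$ has zero mean, these densities can be chosen to cancel the errors in both $\langle\hat N\rangle$ and $\langle\hat F\rangle$. Concavity of $S$ completes the argument.

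**Upper bound.** Fix an admissible $\sigma$, a finitely supported $\chi$, and a small $\epsilon>0$. Cover the torus with copies of $B$ aligned with the pattern, leaving between $\epsilon N_s$ and $2\epsilon N_s$ sites as a *reserve*. Put $\sigma$ in each copy. Primes will refer to the covered region.

Measure $\hat N'$, and then perform the measurement with Kraus operators $\chi(\hat F'-p)$, where $\chi$ is extended by zero and $p$ is the outcome. We have $\sum_p|\chi(\hat F'-p)|^2=1$ and

$$
\sum_p\overline\chi(\hat F'-p)\,\hat b_i^\dagger\hat b_j\,\chi(\hat F'-p)=m_{J_i-J_j}\,\hat b_i^\dagger\hat b_j .
$$

On average, the measurement therefore multiplies each hop by $m_q$, leaves $\hat V$ unchanged, and gives $|\hat F'-p|^2$ the value $\langle|z|^2\rangle_\chi$. Hops between copies average to zero, since $\sigma$ commutes with the atom number.

The number of outcomes is polynomial in $N_s$, so the mean entropy falls by at most $C\ln N_s$. Indeed, for Kraus operators $M$, any state $\varrho$ is the sum of the operators $\sqrt\varrho M^\dagger M\sqrt\varrho$, and each has the spectrum of $M\varrho M^\dagger$.

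By Chebyshev's inequality, with probability $1-o(1)$ both $|p|$ and $|N'-\langle\hat N'\rangle|$ are at most $N_s^{2/3}$. For every outcome, the energies and entropies involved are $O(N_s)$. Hence some such outcome gives a state with

$$
\big\langle\mathcal H'_{\rm BH}+g|\hat F'-p|^2\big\rangle-TS\le N_s\big[\mathcal F(\sigma,\chi)+C\epsilon+o(1)\big],\tag{S2}
$$

where $\mathcal H_{\rm BH}$ is (1) at $g=0$.

We now use the reserve to cancel $p$. Place the missing $N-N'$ atoms there in a Fock state, spread evenly over the sublattices. Its contribution $F_r$ to $\hat F$ is $O(1)$. Also $p+F_r\in G$, because $F'+F_r$ and $F'-p$ both lie in $\mathcal G$.

Any $y\in G$ lies within $\epsilon$ of a sum of at most $C|y|+C_\epsilon$ steps. To see this, write $y$ as a real combination of steps with coefficients $O(|y|)$ and round them. The remainder lies in a fixed bounded subset of $G$, which has a finite $\epsilon$-net.

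Each step is realized by moving one reserve atom between sublattices. After $O(N_s^{2/3})$ moves we therefore have $|p+F_r|\le\epsilon$. There is room for these moves with at most $\lfloor\rho\rfloor+1$ atoms per site.

The resulting state has exactly $N$ atoms. The reserve adds interaction energy $O(\epsilon N_s)$ and no hopping energy. Replacing $\hat F'-p$ by $\hat F'+F_r$ in (S2) costs $O(\epsilon N_s)$. Letting $\epsilon\to0$ gives $\limsup f_L\le f(\gamma)$ for every $\gamma\ge0$.

**Lower bound.** Let $\gamma>0$, and let $\Gamma$ be the Gibbs state, or the ground state if $T=0$. The upper bound implies $\langle\hat V\rangle\le CN_s$ and $\langle\hat F^\dagger\hat F\rangle\le C$.

Copy the value of $\hat F$ into a rotor with the isometry $I=\sum_zP_z\otimes|z\rangle$, where $P_z$ projects on $\hat F=z$. Since $(\hat K_q\otimes\hat A_q)I=I\hat K_q$, the energy of $\Gamma$ is the mean, in $I\Gamma I^\dagger$, of

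$$
\tilde{\mathcal H}=\hat V-t\sum_q\hat K_q\otimes\hat A_q+g|z|^2 .
$$

The atomic marginal of $I\Gamma I^\dagger$ is a dephasing of $\Gamma$, so its entropy is at least $S(\Gamma)$.

Let $X_1,\dots,X_r$ be the real and imaginary parts of the $\hat K_q$. Measure them one after another, with Kraus operators

$$
M_a(x_a)=(2\pi N_s)^{-1/4}\exp\!\big[-(X_a-x_a)^2/4N_s\big].
$$

Write $\langle\cdot\rangle_x$ for the state after outcome $x$, $\sigma_x$ and $\eta_x$ for its marginals, and $\mathbb E$ for the average over $x$. We show that this measurement decouples atoms and rotor at a negligible cost.

*Energy.* In the eigenbasis of $X_a$ one checks that averaging over $x_a$ is the same as conjugating by $e^{is_aX_a}$, with $s_a$ a centered Gaussian of variance $1/(4N_s)$. Let $W$ be a product of these unitaries. Let $Y$ be any of $X_a$, $\hat F$, a sublattice population, or $\hat K_q\otimes\hat A_q$. On the $N$-atom space $\|[X_b,Y]\|\le CN_s$. For soft-core atoms this holds because commutators of one-body operators are one-body operators. For hard-core atoms all the terms are bounded and local. Thus

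$$
\|W^\dagger YW-Y\|\le CN_s\sum_a|s_a|,\tag{S3}
$$

and the right side has root mean square $O(\sqrt{N_s})$.

For $0<U<\infty$ we must also control $\hat V$. Put $Q=\sum_j\hat n_j^2$. The commutator of $Q$ with a hop on the bond $ij$ conserves $\hat n_i+\hat n_j$ and is bounded by $C(\hat n_i+\hat n_j)^2$. Hence $\pm i[X_a,Q]\le CQ$, and Gronwall's inequality gives $W^\dagger QW\le e^{C\sum_a|s_a|}Q$. Since $\hat V=\frac U2(Q-N)$, the mean of $\hat V$ rises by $O(\sqrt{N_s})$. The term $g|z|^2$ is unaffected. Therefore

$$
\mathbb E\langle\tilde{\mathcal H}\rangle_x\le\langle\mathcal H\rangle_\Gamma+C\sqrt{N_s},\qquad \mathbb E|\langle\hat F\rangle_x|\le C\sqrt{N_s}.\tag{S4}
$$

*Decoupling.* Just after $X_a$ is measured, the mean of $(X_a-x_a)^2$ is $N_s$. By (S3), the later measurements leave it below $CN_s$. The Cauchy–Schwarz inequality gives

$$
|\langle X_a\otimes\hat A_q\rangle_x-\langle X_a\rangle_x\langle\hat A_q\rangle_x|\le\langle(X_a-x_a)^2\rangle_x^{1/2}.\tag{S5}
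$$

Replacing each post-measurement state by $\sigma_x\otimes\eta_x$ thus changes the mean energy by $O(\sqrt{N_s})$.

*Entropy.* The mean loss of atomic entropy in one measurement equals the mutual information between $x_a$ and a system purifying the atoms. The outcome $x_a$ is distributed as a sharp value of $X_a$ plus independent Gaussian noise of variance $N_s$. By data processing, the loss is at most $\frac12\ln(1+\|X_a\|^2/N_s)\le C\ln N_s$.

Now define

$$
\Phi_x=g\langle|z|^2\rangle_{\eta_x}+\langle\mathcal H[m(\eta_x)]\rangle_{\sigma_x}-TS(\sigma_x).
$$

We have shown that $\mathbb E\Phi_x\le N_sf_L+C\sqrt{N_s}$. Moreover $\Phi_x\ge-CN_s$ for every $x$. By (S4) and Markov's inequality, the event $|\langle\hat F\rangle_x|\le N_s^{3/4}$ has probability $1-o(1)$. It therefore contains an outcome with $\Phi_x\le N_sf_L+o(N_s)$. For this outcome $\langle|z|^2\rangle_x$ and $\langle\hat V\rangle_x/N_s$ are bounded. Opening the torus gives an admissible pair with $\mathcal F\le f_L+o(1)$. Hence $\liminf f_L\ge f(\gamma)$, which proves (3) for $\gamma>0$.

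**Sublinear coupling.** Let $\gamma=0$, and let $f_L^{\rm BH}$ be the bare free energy per site. The group $G$ is finitely generated and torsion free. Spreading $\chi$ uniformly over a large box in a basis of $G$ makes all $m_q\to1$. Since $f_0$ is Lipschitz in $m$, this gives $f(0)\le f_0[1]$.

The bare equilibrium state is translation invariant, so it has $\langle\hat F\rangle=0$. Opening the torus gives $f_0[1]\le\liminf f_L^{\rm BH}$. Together with $\mathcal H\ge\mathcal H_{\rm BH}$,

$$
\liminf f_L^{\rm BH}\le\liminf f_L\le\limsup f_L\le f(0)\le f_0[1]\le\liminf f_L^{\rm BH}.
$$

All these quantities are equal. This proves (3) at $\gamma=0$ and identifies $f(0)=f_0[1]$ with the bare free energy.

**Criterion for long-range order.** Let $\gamma>0$. Let $\hat O_1,\dots,\hat O_l$ be fixed linear combinations of the $\hat K_q$ and the sublattice populations. Write $\hat O_a[m]$ for the result of replacing $\hat K_q$ by $m_q\hat K_q$. Suppose that $\sum_a\langle\hat O_a^\dagger\hat O_a\rangle=o(N_s^2)$ along a subsequence. Then there are admissible pairs with

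$$
\mathcal F\to f(\gamma),\qquad \langle\hat O_a[m]\rangle_\sigma/|B|\to0\quad\text{for all }a.\tag{S6}
$$

To prove this, replace $\hat K_q$ by $\hat K_q\otimes\hat A_q$ in $\hat O_a$. The resulting operator $\tilde O_a$ satisfies $\tilde O_aI=I\hat O_a$ and obeys (S3). Hence $\mathbb E|\langle\tilde O_a\rangle_x|=o(N_s)$. By (S5), the same holds for the mean of $\hat O_a[m(\eta_x)]$ in $\sigma_x$. Add these conditions to the event from which $x$ was selected above.

Long-range order therefore follows if every sequence satisfying the second condition in (S6) stays strictly above some trial value of $\mathcal F$. A strict gap at $T=0$ survives at low $T$, because the entropy lowers $\mathcal F$ by at most $Ts_\rho$.

**A single rotor.** On $\ell^2(\mathbb Z)$, let $w(m)$ be the infimum of $\langle k^2\rangle$ over states in which the unit shift has mean $m$. It is convex and depends only on $|m|$, so it is nondecreasing and continuous on $[0,1)$. It diverges as $m\to1$, because states with bounded $\langle k^2\rangle$ form a compact set and the shift has no eigenvector. We need the bounds

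$$
\frac{m^2}2+\frac{m^4}8\le w(m)\le\frac{m^2}2+m^4,\tag{S7}
$$

the second for $m^2\le1/2$.

For the first, let $P$ be the weight at $k\ne0$. Then

$$
|m|\le\sum_{k\ge1}|\chi_k\chi_{k-1}|+\sum_{k\le-1}|\chi_k\chi_{k+1}|\le\sqrt{P(2-P)}.
$$

By concavity this also holds for mixed states. Hence $\langle k^2\rangle\ge P\ge1-\sqrt{1-|m|^2}$. For the second, take $\chi_0=\sqrt{1-P}$ and $\chi_{\pm1}=\sqrt{P/2}$, with $2P=1-\sqrt{1-2m^2}$.

**Diffraction minimum: the insulator.** Here the steps are $\pm2$, and $\mathcal G=2\mathbb Z$ for even $N$. Let $e(\tau)$ be the bare ground-state energy per site at tunneling $\tau$, and put $\Delta(\tau)=e(0)-e(\tau)$. The phase of $m$ is removed by a rotation $e^{i\theta\hat F}$. The identification of $f_0[1]$ above, applied at tunneling $t|m|$, gives $f_0[m]=e(t|m|)$. Thus

$$
f(\gamma)=e(0)+\inf_{0\le m<1}\big[4\gamma w(m)-\Delta(tm)\big],\qquad \gamma_c:=\sup_{0<m<1}\frac{\Delta(tm)}{4w(m)}.\tag{S8}
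$$

We have $f=e(0)$ for $\gamma\ge\gamma_c$ and $f<e(0)$ for $\gamma<\gamma_c$.

To locate $\gamma_c$, we need the known second-order energy [18] with an error bound uniform in volume. With $c=8d^2(2n+1)$ and $0\le\tau<U/c$, we claim

$$
\frac{2dn(n+1)\tau^2}{U}-O\Big(\frac{\tau^3}{U^2}\Big)\le\Delta(\tau)\le\frac{2dn(n+1)\tau^2}{U-c\tau}.\tag{S9}
$$

For the left inequality, let $Z$ be the sum of $|n+1,n-1\rangle\langle n,n|-h.c.$ over ordered neighbor pairs, and take the trial state $e^{sZ}|n,\dots,n\rangle$. Its occupations stay within one of $n$, so the Taylor remainders are nested commutators of bounded local terms. Its energy per site is

$$
e(0)+2dUs^2-4d\sqrt{n(n+1)}\,\tau s+O(Us^3+\tau s^2).
$$

Choose $s=\sqrt{n(n+1)}\,\tau/U$.

For the right inequality, put $D=\sum_j(\hat n_j-n)^2$, so that $\hat V=N_se(0)+UD/2$. For an ordered neighbor pair, let $\Pi_{ij}$ project on configurations with $(n_i,n_j)=(n+1,n-1)$ and $n$ atoms on every other neighbor of $i$ and $j$. Such pairs cannot overlap, so $\sum\Pi_{ij}\le D/2$.

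Split the hopping on a bond into two parts. The first connects a configuration with $n$ atoms on the bond and all its neighbors to one in $\Pi_{ij}$ or $\Pi_{ji}$. Its mean is at most $2\sqrt{n(n+1)}\,(a_{ij}+a_{ji})$, where $a_{ij}^2=\langle\Pi_{ij}\rangle$.

The second part connects configurations that both have a defect, meaning an occupation other than $n$, among these at most $4d$ sites. It is bounded by $\hat n_i+\hat n_j$ restricted to such configurations, and hence by $(2n+1)\sum_l(\hat n_l-n)^2$ over these sites. Summed over bonds, it is at most $cD/2$. The energy above $N_se(0)$ is therefore at least

$$
\sum_{(i,j)}\big[(U-c\tau)a_{ij}^2-2\tau\sqrt{n(n+1)}\,a_{ij}\big].
$$

Minimizing each of the $2dN_s$ terms proves (S9).

By (S7) and (S9), the ratio in (S8) tends to $\gamma_0$ as $m\to0$, so $\gamma_c\ge\gamma_0$. Use (S9) for $\tau\le U/2c$, and the trivial bound $\Delta\le2dn\tau$ otherwise. This gives $\Delta\le4dnc\,\tau^2/U$, and hence $\gamma_c\le32d^2\gamma_0$. If $a=2ct/U\le1$, the ratio is at most $\gamma_0(1+am)/(1+m^2/4)\le\gamma_0(1+a^2)$. This proves (4).

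The ground-state energy is concave in $g$, with slope $\langle\hat F^2\rangle$. For $\gamma>\gamma_c$, $f$ is constant, so $\langle\hat F^2\rangle\to0$. Every hop changes $\hat F$, so the kinetic energy per site tends to zero. Since $f=e(0)$, so does $\langle D\rangle/N_s$. For $\gamma<\gamma_c$, the inequality $f<e(0)$ forces an extensive kinetic energy. The hopping estimate above then forces an extensive $\langle D\rangle$. The ground state is unique by the Perron–Frobenius theorem and has all lattice symmetries, so these statements hold on each site and bond.

For the first-order transition, an ideal condensate as trial state gives $\Delta(\tau)\ge2dn\tau-Un/2$. Take $d=3$, $n=1$ and $m=U/6t<1/2$. Then

$$
\gamma_c\ge\frac{9t^2/U}{1+2m^2}>\frac{6t^2}{U}=\gamma_0 .
$$

A maximizing sequence in (S8) thus stays above some $m_0>0$. It follows that $f(\gamma)\le e(0)-2m_0^2(\gamma_c-\gamma)$ for $\gamma<\gamma_c$. By concavity, $\liminf\langle\hat F^2\rangle\ge2m_0^2$ throughout that range.

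For odd $N$, $\mathcal G=2\mathbb Z+1$. The state $(|1\rangle+|{-1}\rangle)/\sqrt2$ has $\langle z^2\rangle=1$ and $m=1/2$. A state with weight $P$ outside $z=\pm1$ has $\langle z^2\rangle\ge1+8P$ and $|m|\le1/2+2\sqrt P$. Hence $f(\gamma)-\gamma=e(t/2)+O(1/\gamma)$.

**Four modes: dimers.** Here $\rho=1/2$. The steps are $\pm(1-i)$ on even bonds and $\pm(1+i)$ on odd bonds. Writing $z=k_1(1-i)+k_2(1+i)$ gives $\mathcal G\cong\mathbb Z^2$ and $|z|^2=2(k_1^2+k_2^2)$. The least rotor energy at overlaps $m_1,m_2$ is therefore $2\gamma[w(m_1)+w(m_2)]$. Let $\hat K_1,\hat K_2$ be the hops with steps $1-i$ and $1+i$. For an admissible pair define

$$
v=\frac{\langle\hat V\rangle}{|B|},\qquad \kappa_a=\frac{2|\langle\hat K_a\rangle|}{|B|},\qquad y_a=\frac{2\,\mathrm{Re}\,(m_a\langle\hat K_a\rangle)}{|B|}.
$$

We use the free-fermion solution [19]. The hard-core chain with alternating tunneling $\tau_1,\tau_2$ has ground-state energy per site

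$$
e_\infty(\tau_1,\tau_2)=-\frac1{4\pi}\int_{-\pi}^{\pi}|\tau_1+\tau_2e^{ik}|\,dk .\tag{S10}
$$

In particular $e_\infty(\tau,\tau)=-2\tau/\pi$. Its open-chain ground states have density $1/2$ on every site by particle–hole symmetry, so they are admissible.

We first show that, for every $\tau\ge0$,

$$
v-\tau(\kappa_1+\kappa_2)\ge-\frac{2\tau}{\pi}-\frac{4\tau^2}{U}.\tag{S11}
$$

A rotation generated by the real and imaginary parts of $\hat F$ makes both $\langle\hat K_a\rangle$ nonnegative. The left side is then the energy per site of the uniform chain at tunneling $\tau$.

Write $\hat b_j=\hat c_j+\hat\beta_j$ with $\hat c_j=|0\rangle\langle1|$. Then $\hat\beta_j^\dagger\hat\beta_j\le\hat n_j(\hat n_j-1)$. Under the hopping of the $\hat c_j$, multiply occupied sites are immobile and cut the chain into hard-core segments. Each segment has energy at least $-2\tau/\pi$ per site, since repeating it gives a trial state for the infinite chain. The remaining hops are $\hat\beta_i^\dagger\hat b_j+\hat c_i^\dagger\hat\beta_j$. By Cauchy–Schwarz they contribute at least $-4\tau\sqrt{\rho u}$ per site, where $u=2v/U$. Minimizing $Uu/2-4\tau\sqrt{\rho u}$ proves (S11).

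Suppose now that (5) fails at $T=0$. By (S6) there is a minimizing sequence with $y_1-y_2\to0$. Pass to a subsequence on which $v,\kappa_a,m_a,y_a$ converge, with $y_1=y_2=y$ in the limit. Put $\bar m=2y/(\kappa_1+\kappa_2)$ if $y>0$, and $\bar m=0$ otherwise. Since $|m_a|\kappa_a\ge y$, the inequality between arithmetic and harmonic means gives $(|m_1|+|m_2|)/2\ge\bar m$. Convexity of $w$ and (S11) then yield

$$
f(\gamma)\ge\inf_m\Big[4\gamma w(m)-\frac{2tm}{\pi}-\frac{4t^2m^2}{U}\Big].\tag{S12}
$$

We contradict this in each case.

For $U=\infty$, the right side is the lowest eigenvalue of $-4\gamma\partial_\theta^2-(2t/\pi)\cos\theta$ on the circle. Its eigenfunction $\psi$ is smooth, positive and even, with $m=\langle\cos\theta\rangle>0$. Put the two rotors in the normalized states proportional to $e^{\pm s\cos\theta}\psi$. Their overlaps are

$$
m_\pm=m\pm2s\,\mathrm{Var}(\cos\theta)+O(s^2),
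$$

and their total rotor energy changes by $O(s^2)$. Now

$$
|\tau_1+\tau_2e^{ik}|^2=(\tau_1+\tau_2)^2\cos^2\tfrac k2+(\tau_1-\tau_2)^2\sin^2\tfrac k2 .
$$

The region near $k=\pi$ in (S10) therefore lowers the atomic energy by a positive multiple of $s^2\ln(1/s)$. For small $s$ this is the larger change, contradicting (S12) for every $\gamma>0$.

For finite $U$, (S7) bounds the right side of (S12) below by

$$
-\frac{t^2}{2\pi^2(\gamma-2t^2/U)}.
$$

As a trial state, put one atom in the symmetric orbital of each even bond, and take $m_1=t/4\gamma$, $m_2=0$. By (S7), its energy is at most $-(t^2/16\gamma)(1-t^2/8\gamma^2)$. For $\gamma\ge\max(2t,13t^2/U)$,

$$
\Big(1-\frac{t^2}{8\gamma^2}\Big)\Big(1-\frac{2t^2}{\gamma U}\Big)\ge\frac{31}{32}\cdot\frac{11}{13}>\frac8{\pi^2},
$$

so the trial energy is strictly lower. Both gaps are strict, which proves (5) at low $T$ as well.

**Many modes: the supersolid.** Put $\omega=e^{2\pi i/R}$. The steps along the first axis are $q_l=\omega^l(\omega-1)$ for $l=0,\dots,R-1$. They have modulus $\bar q=2\sin(\pi/R)<1$ and mutual distances at least $\bar q^2$. Since $R$ is even, $-q_l=q_{l+R/2}$. Since $R$ divides $N$, $\mathcal G=G$. Transverse hops have step zero and energy at least $-2(d-1)t\rho$ per site. We measure energies from this value.

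Suppose the density order in (6) fails. The harmonics $k=\pm1$ are $\hat F$ and $\hat F^\dagger$, whose mean squares are bounded. By (S6), there is then a minimizing sequence in which the $R$ classes of lattice planes are equally populated in the limit. Each $\hat K_{q_l}$ involves two classes of bonds, so $|\langle\hat K_{q_l}\rangle|/|B|\le2\rho/R+o(1)$.

Fix $0<\delta\le\bar q^2/2$. Let $P$ be the rotor weight outside the disk $|z|<\delta$, and let $a_l^2$ be the weight in the disk $|z-q_l|<\delta$. These disks are disjoint. Splitting the rotor state, or a purification of it, into its parts inside and outside the central disk gives

$$
|m_{q_l}|\le a_l+a_{l+R/2}+P .
$$

With $\xi=\langle|z|^2\rangle$, we have $P\le\xi/\delta^2$ and $\sum_la_l\le\sqrt{R\xi}/(\bar q-\delta)$. For $T=0$, any $U\ge0$ and $\gamma>2t\rho/\delta^2$, it follows that

$$
f(\gamma)\ge\inf_{\xi\ge0}\Big[\Big(\gamma-\frac{2t\rho}{\delta^2}\Big)\xi-\frac{4t\rho\sqrt\xi}{\sqrt R\,(\bar q-\delta)}\Big]
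=-\frac{4t^2\rho^2}{R(\bar q-\delta)^2(\gamma-2t\rho/\delta^2)}.\tag{S13}
$$

As a trial state, condense the atoms into the orbital that is uniform on the planes $j_1\equiv0,1\pmod{R/2}$ and zero elsewhere. Mix two consecutive atom numbers if needed to get density $\rho$. Planes $R/2$ apart cancel in $\langle\hat F\rangle$, so the state is admissible. As $|B|\to\infty$, it attains the minimal transverse energy, has $\langle\hat K_{\pm q_0}\rangle/|B|=\rho/2$, and has interaction energy $UR\rho^2/8$ per site. Take the rotor on $\mathbb Zq_0$, with overlap $m=t\rho/(\gamma\bar q^2)$. By (S7),

$$
f(\gamma)\le-\frac{t^2\rho^2}{2\gamma\bar q^2}(1-2m^2)+\frac{UR\rho^2}8.\tag{S14}
$$

Since $4/R<1/2$, we can choose $\delta$ small and then $\gamma/(t\rho)$ large so that (S14) lies strictly below (S13) at $U=0$. This contradiction proves the density order. The strict gap survives for small $U$ and $T$.

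It remains to prove condensation at $U=T=0$. Regard (1) as an operator on $N$ distinguishable particles. By the Perron–Frobenius theorem its ground state is unique and positive. It is therefore permutation symmetric, and it is the bosonic ground state.

The Hamiltonian is also invariant under translating a *single* particle by $R$ sites along the first axis, or by one site along any other axis. The ground state shares this invariance. Every atom thus lies in the span of the $R$ plane waves $e^{2\pi ikj_1/R}$. Positivity gives $\langle\hat b_i^\dagger\hat b_j\rangle\ge0$, so the zero-momentum occupation is the largest of these $R$ occupations. Hence $N_0\ge N/R$, which completes the proof of (6).
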